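\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\def\Sbep{\widehat{\mathbb E}}
\def\Capc{\mathbb V}
\def\cCapc{\mathcal V}
\def\R{\mathbb R}

\begin{document}

\begin{center}
{\LARGE\bf The Four Products of Sub-linear Expectations and the Limit Points of the Strong Law of Large Numbers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A notion of independence should determine the joint distribution from the marginals, pass to functions of the variables, and be associative. We prove that exactly four products of regular sub-linear distributions have these properties: the strong product, Peng's product, Peng's product in the reversed order, and the set of all couplings. No continuity, monotonicity or agreement with classical independence is assumed. This answers, for all such notions at once, Ter\'an's question on how the choice of a product restricts the averages $S_n/n$. The first three products satisfy the strong law of large numbers, and Peng's product is the only one of them for which every finite-dimensional random sub-interval of the mean interval is the limit set with upper capacity $1$. No commutative product has a non-classical $G$-normal distribution as its central limit. Without associativity, the strong law still holds for every rule that extends classical independence. Finally, $k$-monotone capacities on finite sets admit a product rule only when $k=\infty$, and then it is unique.
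\end{abstract}

\section{Introduction and Notations}

Let $X_1,X_2,\ldots$ be independent and identically distributed (i.i.d.) random variables and $S_n=X_1+\cdots+X_n$. By Kolmogorov's strong law of large numbers, $S_n/n$ has a finite almost sure limit exactly when $X_1$ is integrable, and the limit is the mean. If the probability measure is replaced by a family $\mathscr P$, with sub-linear expectation $\Sbep=\sup_{P\in\mathscr P}E_P$ and capacities $\Capc=\sup_{P\in\mathscr P}P$ and $\cCapc=\inf_{P\in\mathscr P}P$, then the mean becomes an interval $[\underline\mu,\overline\mu]$ and the law takes the form
\begin{equation}\label{eq:SLLN}
\cCapc\Big(\underline\mu\le\liminf_{n\to\infty}\frac{S_n}{n}\le\limsup_{n\to\infty}\frac{S_n}{n}\le\overline\mu\Big)=1 .
\end{equation}
But now one must first say what independence means, and many definitions compete; see the survey of Couso, Moral and Walley \cite{CMW}.

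Walley and Fine \cite{WF} studied laws of this type for families of product measures. Maccheroni and Marinacci \cite{MM} and Ter\'an \cite{Teran} proved \eqref{eq:SLLN} for completely monotone capacities that factorize on rectangles; see also Zhang \cite{ZhangCap}. Chen \cite{Chen} and Zhang \cite{Zhang16} proved it under the sequential independence of Peng \cite{Peng}. Ter\'an found that the limit points of $S_n/n$ vary greatly from one model to another, and asked the following.
\begin{description}
\item[Q1] {\em If independence is defined by means of a particular product, what does this choice imply for the behavior of $S_n/n$?}
\end{description}
Zhang \cite{ZhangLP}, extending a result of Song \cite{Song}, answered Q1 for Peng's product. He showed that, under a regular sub-linear expectation, any sub-interval of $[\underline\mu,\overline\mu]$ whose endpoints are Borel functions of finitely many $X_i$ is the cluster set of $S_n/n$ with upper capacity $1$. Zhang and Song \cite{ZS} found the same phenomenon in the law of the iterated logarithm. These results concern one product. They do not tell us which other products exist, or which parts of the theory would survive a different choice. The point matters because Peng's independence has a direction, and it holds in both directions only in degenerate cases (Hu and Li \cite{HuLi}).

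The purpose of this paper is to find all products and to answer Q1 for each of them. It turns out that there are only four. One is the absence of any assumption on the dependence. The other three have the same deterministic limit sets, and Zhang's random limit sets single out Peng's product among them.

Our axioms follow those used by Speicher \cite{Speicher}, Ben Ghorbal and Sch\"urmann \cite{BGS} and Muraki \cite{Muraki} to classify the notions of independence in non-commutative probability. Those theorems concern linear functionals, and our proof is of a different kind. For single probability measures, Bloch and Fritz \cite{BF} showed that compatibility with measurable maps characterizes the product measure. For sets of probability measures the four products below are all known, but we know of no earlier result showing that there are no others. The main results are stated in Section \ref{sec:main}. The rest of this section fixes the framework.

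A {\em law} is a Borel probability measure on a Euclidean space.

\begin{definition}
A {\em distribution} on $\R^d$ is a non-empty, convex and weakly compact set $K$ of laws on $\R^d$. We write $K[\varphi]=\max_{p\in K}E_p[\varphi]$ for $\varphi\in C_b(\R^d)$.
\end{definition}

The functionals $K[\cdot]$ are exactly the sub-linear expectations on $C_b(\R^d)$ which are regular, in the sense that $\varphi_n\searrow0$ implies $K[\varphi_n]\searrow0$. Every random vector $X$ under a regular sub-linear expectation satisfies $\Sbep[\varphi(X)]=K[\varphi]$ for a unique $K$ and all bounded Lipschitz $\varphi$; see \cite{DHP,Peng,ZhangLP}. By the Hahn--Banach theorem, $K\subset L$ if and only if $K[\cdot]\le L[\cdot]$. For a continuous map $f$ we write $fp$ for the image of a law $p$, and $fK=\{fp:p\in K\}$.

\begin{definition}
An $n$-ary {\em rule} $\Pi$ assigns to any distributions $K_1,\ldots,K_n$ on Euclidean spaces a distribution $\Pi(K_1,\ldots,K_n)$ on the product space, in such a way that
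\begin{description}
\item[\rm (P1)] the image of $\Pi(K_1,\ldots,K_n)$ under the $k$th projection is $K_k$;
\item[\rm (P2)] $(f_1\times\cdots\times f_n)\Pi(K_1,\ldots,K_n)=\Pi(f_1K_1,\ldots,f_nK_n)$ for all continuous maps $f_k$ between Euclidean spaces.
\end{description}
A {\em product} is a binary rule, written $K\otimes L$, such that
\begin{description}
\item[\rm (P3)] $(K\otimes L)\otimes M=K\otimes(L\otimes M)$.
\end{description}
A rule is {\em classical} if $\Pi(\{p_1\},\ldots,\{p_n\})=\{p_1\times\cdots\times p_n\}$ for all laws $p_k$.
\end{definition}

Call a pair $(X,Y)$ independent if its distribution is the product of its marginals. Then (P2) says that $(f(X),g(Y))$ is again independent. Condition (P3) says that the independence of $(X,Y,Z)$ does not depend on how the variables are bracketed.

The {\em strong product}, {\em Peng's product} and the {\em reversed product} are given by
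\begin{align}
(K\boxtimes L)[\varphi]&=\max_{p\in K,\,q\in L}E_{p\times q}[\varphi],\label{eq:strong}\\
(K\rhd L)[\varphi]&=K\big[x\mapsto L[\varphi(x,\cdot)]\big],\label{eq:peng}\\
(K\lhd L)[\varphi]&=L\big[y\mapsto K[\varphi(\cdot,y)]\big].\label{eq:rev}
\end{align}
The {\em Fr\'echet product} $K\diamond L$ is the set of all laws whose two marginals lie in $K$ and $L$.

If $K_k$ is carried by a closed set $E_k$, then by (P1) $\Pi(K_1,\ldots,K_n)$ is carried by $E_1\times\cdots\times E_n$. By the Tietze extension theorem, (P2) then applies to continuous maps defined only on the sets $E_k$. In particular, we may work on abstract finite sets, embedded in $\R$ in any way. A distribution carried by a finite set is called {\em finite}. For finite distributions,
\begin{equation}\label{eq:finitepeng}
K\rhd L=\big\{P:\ P(x,y)=p(x)q_x(y),\ p\in K,\ q_x\in L\big\},
\end{equation}
and symmetrically for $\lhd$. For a finite set $E$, we denote by $\Delta(E)$ the set of all laws on $E$ and by $\lambda_E$ the uniform law. For two rules, $\Pi\subset\Pi'$ means inclusion for all arguments. Finally, $C\{x_n\}$ is the set of cluster points of $\{x_n\}$ in $[-\infty,\infty]$.

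\section{Main Results}\label{sec:main}

Our basic theorem is the following classification.

\begin{theorem}\label{th:four}
There are exactly four products: $\boxtimes$, $\rhd$, $\lhd$ and $\diamond$.
\end{theorem}

Thus classical independence has exactly three extensions satisfying (P1)--(P3), and the strong product is the only commutative one. The proof also shows that the theorem holds for products defined only on finite sets.

\begin{remark}\rm
Neither (P2) nor (P3) can be omitted. The functionals $t(K\rhd L)[\cdot]+(1-t)(K\lhd L)[\cdot]$, $0<t<1$, define further binary rules. On finite sets, the independent natural extension $(K\rhd L)\cap(K\lhd L)$ is associative and differs from the strong product \cite{CMZ}; it satisfies (P2) only as an inclusion. Conditions such as factorization on rectangles do not determine the joint distribution, so they are not rules.
\end{remark}

Much can be said even without associativity.

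\begin{theorem}\label{th:rules}
Let $\Pi$ be a classical $n$-ary rule.
\begin{description}
\item[\rm (a)] If $n=2$, then for all bounded continuous $\varphi$,
$$(K\boxtimes L)[\varphi]\le\Pi(K,L)[\varphi]\le\max\big\{(K\rhd L)[\varphi],\,(K\lhd L)[\varphi]\big\}.$$
\item[\rm (b)] For every $n$ and all non-negative bounded continuous functions $f_k$,
\begin{equation}\label{eq:factor}
\Pi(K_1,\ldots,K_n)\Big[\prod_{k=1}^nf_k(x_k)\Big]=\prod_{k=1}^nK_k[f_k].
\end{equation}
\end{description}
\end{theorem}

Both bounds in (a) are themselves classical rules, so they cannot be improved. Property \eqref{eq:factor} is the extended independence which Zhang \cite{ZhangExt} assumed in order to prove a strong law. Here it is a consequence of the axioms.

We turn to Q1. A {\em scheme} is a sequence of $n$-ary rules $\Pi_n$, $n\ge1$, such that deleting the last coordinate maps $\Pi_{n+1}(K_1,\ldots,K_{n+1})$ onto $\Pi_n(K_1,\ldots,K_n)$. Every product gives the scheme $K_1\otimes\cdots\otimes K_n$. Fix a scheme and a distribution $K$ on $\R$. Let $X_1,X_2,\ldots$ be the coordinates on $\R^{\mathbb N}$, and let
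$$\mathscr P=\big\{P:\ \text{the law of }(X_1,\ldots,X_n)\text{ under }P\text{ lies in }\Pi_n(K,\ldots,K)\text{ for all }n\big\}.$$
By Kolmogorov's extension theorem, every element of $\Pi_n(K,\ldots,K)$ occurs as such a law. This is the i.i.d. sequence of the scheme, and $\Sbep$, $\Capc$, $\cCapc$ refer to this $\mathscr P$. Under the Choquet moment condition
\begin{equation}\label{eq:moment}
\int_0^\infty\Capc(|X_1|>t)\,dt<\infty
\end{equation}
we put $\underline\mu=\inf_{p\in K}E_p[x]$ and $\overline\mu=\sup_{p\in K}E_p[x]$. The next theorem shows that the strong law and its deterministic limit sets do not depend on the notion of independence.

\begin{theorem}\label{th:slln}
Consider any scheme of classical rules. If \eqref{eq:moment} holds, then \eqref{eq:SLLN} holds and
\begin{equation}\label{eq:ab}
\Capc\big(C\{S_n/n\}=[a,b]\big)=1\quad\text{whenever }\underline\mu\le a\le b\le\overline\mu .
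\end{equation}
If \eqref{eq:moment} fails, then $\Capc(\limsup_n|S_n|/n=\infty)=1$.
\end{theorem}

The random limit sets, in contrast, do depend on the product. Part (a) of the next theorem is due to Zhang \cite[Theorem 2.2]{ZhangLP} and is included for comparison.

\begin{theorem}\label{th:random}
Consider the scheme of a product $\otimes$, and assume \eqref{eq:moment}. Let $\xi=(X_1,\ldots,X_d)$, let $\underline\varphi\le\overline\varphi$ be Borel functions from $\R^d$ to $[\underline\mu,\overline\mu]$, and let
$$A=\big\{C\{S_n/n\}=[\underline\varphi(\xi),\overline\varphi(\xi)]\big\}.$$
Exactly one of the following cases occurs.
\begin{description}
\item[\rm (a)] $\otimes=\rhd$. Then \eqref{eq:SLLN} holds and $\Capc(A)=1$.
\item[\rm (b)] $\otimes=\boxtimes$ or $\otimes=\lhd$. Then \eqref{eq:SLLN} holds and
\begin{equation}\label{eq:atoms}
\Capc(A)=\sup_{a\le b}\Capc\big(\underline\varphi(\xi)=a,\ \overline\varphi(\xi)=b\big).
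\end{equation}
\item[\rm (c)] $\otimes=\diamond$. Then \eqref{eq:SLLN} fails whenever $K$ consists of one non-degenerate law.
\end{description}
\end{theorem}

For example, let $K$ be the set of Bernoulli laws with means in $[1/3,2/3]$. The event $\{S_n/n\to(1+X_1)/3\}$ has upper capacity $1$ in case (a) and $2/3$ in case (b). This gives a converse to Zhang's theorem.

\begin{corollary}\label{cor:peng}
Peng's product is the only product for which \eqref{eq:SLLN} and $\Capc(A)=1$ hold for all $K$, $\underline\varphi$, $\overline\varphi$ as in Theorem \ref{th:random}.
\end{corollary}

The classification also lists the possible central limit theorems.

\begin{corollary}\label{cor:clt}
Suppose that all laws in $K$ have mean $0$, that their third absolute moments are bounded, and that their variances fill $[\underline\sigma^2,\overline\sigma^2]$ with $\underline\sigma<\overline\sigma$. For a product $\otimes\ne\diamond$ and $\varphi\in C_b(\R)$,
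$$\lim_{n\to\infty}\Sbep\Big[\varphi\Big(\frac{S_n}{\sqrt n}\Big)\Big]=
\begin{cases}\mathcal N_G[\varphi],&\text{if }\otimes=\rhd\text{ or }\lhd,\\
\max_{\underline\sigma\le\sigma\le\overline\sigma}E[\varphi(\sigma Z)],&\text{if }\otimes=\boxtimes,\end{cases}$$
where $\mathcal N_G$ is the $G$-normal distribution $N(0,[\underline\sigma^2,\overline\sigma^2])$ and $Z$ is standard normal. For $\diamond$, the sequence $S_n/\sqrt n$ is not tight. In particular, no commutative product has $\mathcal N_G$ as its central limit.
\end{corollary}

The first limit is Peng's central limit theorem \cite{Peng}. The second is the semi-$G$-normal distribution of Li, Kulperger and Yu \cite{LKY}. The new point is that there is no third one. So the direction in Peng's definition cannot be removed, within (P1)--(P3), without losing the $G$-normal limit.

Ter\'an posed Q1 for capacities, and our last theorem treats that setting. A {\em capacity} on a finite set $E$ is an increasing set function $\nu$ with $\nu(\emptyset)=0$ and $\nu(E)=1$. It is {\em $k$-monotone} if
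$$\nu\Big(\bigcup_{i=1}^kA_i\Big)\ge\sum_{\emptyset\ne J\subset\{1,\ldots,k\}}(-1)^{|J|+1}\nu\Big(\bigcap_{i\in J}A_i\Big)\quad\text{for all }A_1,\ldots,A_k,$$
and $\infty$-monotone, or completely monotone, if this holds for all $k$. Its image under a map $f$ is $\nu\circ f^{-1}$. Let $u_A(B)=I\{A\subset B\}$. Every capacity has a unique M\"obius expansion $\nu=\sum_{A\ne\emptyset}m_\nu(A)u_A$, with $\sum_Am_\nu(A)=1$. By Chateauneuf and Jaffray \cite{CJ}, $\nu$ is $k$-monotone if and only if its successive differences with respect to any $l$ distinct points are non-negative for $2\le l\le k$. It is completely monotone if and only if $m_\nu\ge0$.

\begin{theorem}\label{th:cap}
Let $2\le k\le\infty$. Consider assignments of a $k$-monotone capacity $\mu\otimes\nu$ on $E\times E'$ to every pair of $k$-monotone capacities $\mu,\nu$ on finite sets $E,E'$, satisfying {\rm(P1)} and {\rm(P2)} for all maps between finite sets. If $k<\infty$, there is no such assignment. If $k=\infty$, there is exactly one, the M\"obius product
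\begin{equation}\label{eq:mobius}
\mu\otimes\nu=\sum_{A,B}m_\mu(A)m_\nu(B)\,u_{A\times B}.
\end{equation}
\end{theorem}

\begin{remark}\rm
The M\"obius product was studied by Hendon et al. \cite{HJST}, and Ghirardato \cite{Ghi} characterized it by a Fubini property. For $k=2$, a related obstruction is known from matroid theory, where tensor products need not exist. On the other hand, couplings satisfying (P1) alone always exist for $k=2$; see B\'erczi et al. \cite{BGILMS} for both facts. Theorem \ref{th:cap} gives a reason for the assumption of complete monotonicity in \cite{MM,Teran}: in no class of finite order can independence be defined by a rule.
\end{remark}

\begin{remark}\rm
Let $\nu$ be completely monotone on a finite subset of $\R$. Its infinite M\"obius power has upper capacity $A\mapsto\Pr(A\cap\prod_n\Gamma_n\ne\emptyset)$, where the $\Gamma_n$ are i.i.d. random sets with law $m_\nu$. Every law in $K=\{p:p\ge\nu\}$ is the law of a point selected from $\Gamma_1$ (see \cite{CJ}). Selecting successively, we see that this upper capacity dominates the one given by Peng's powers of $K$. Hence the event $A$ of Theorem \ref{th:random} has upper capacity $1$ for the M\"obius product too.
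\end{remark}

\section{Preliminaries and Lemmas}

We shall use (P2) in two directions. An element of $\Pi(K_1,\ldots,K_n)$ can be pushed forward. Also, every element of $\Pi(f_1K_1,\ldots,f_nK_n)$ is the image of some element of $\Pi(K_1,\ldots,K_n)$, which we call a {\em lift}.

\begin{lemma}\label{lem:exist}
Each of $\boxtimes$, $\rhd$, $\lhd$ and $\diamond$ is a product, and the first three are classical.
\end{lemma}

{\bf Proof.} By the tightness of $L$, the function $x\mapsto L[\varphi(x,\cdot)]$ is continuous. It decreases to $0$ when $\varphi$ does. So \eqref{eq:peng} is a regular sub-linear expectation. The same is true of \eqref{eq:rev}, and of \eqref{eq:strong}, which is dominated by both. For these three, all the assertions can be read off from the formulas.

The set $K\diamond L$ is convex, closed and tight, and (P1) and (P3) are clear. For (P2), let $P'$ be a coupling of $fp$ and $gq$. Draw $(x',y')$ from $P'$, and then draw $x$ and $y$ from $p(\cdot\,|f=x')$ and $q(\cdot\,|g=y')$. This gives a coupling of $p$ and $q$ with image $P'$. $\Box$

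\medskip
The next lemma extracts three operations from (P1) and (P2). We state it for the first argument of a rule; the same proof applies to every argument.

\begin{lemma}\label{lem:ops}
Let $\Pi$ be a rule, fix $K_2,\ldots,K_n$, and put $\Phi(K)=\Pi(K,K_2,\ldots,K_n)$. Let $P\in\Phi(K)$ be the law of $(x,y)$, where $x$ is the first component.
\begin{description}
\item[\rm (a)] If $K\subset K'$, then $P\in\Phi(K')$.
\item[\rm (b)] Let $w$ be independent of $(x,y)$, with a finitely supported law $r$. Then the law of $((x,w),y)$ lies in $\Phi(K\times r)$, where $K\times r=\{p\times r:p\in K\}$.
\item[\rm (c)] Let $K$ be carried by a finite set $E$, and let $T$ be a Markov kernel from $E$ to a finite set $E'$. If $x'$ is drawn from $T(x,\cdot)$ given $(x,y)$, then the law of $(x',y)$ lies in $\Phi(\{pT:p\in K\})$.
\end{description}
\end{lemma}

{\bf Proof.} (a) Fix $N\ge2$. Let $H$ be the convex hull of the laws $\delta_s\times\gamma$, where $s\in\{1,\ldots,N\}$ and $\gamma\in K\diamond K'$. It is a distribution of triples $(s,x,x')$. Put
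$$f(s,x,x')=x,\qquad f_j(s,x,x')=\begin{cases}x,&s\ne j,\\ x',&s=j.\end{cases}$$
Then $fH=K$ and $f_jH=\mathrm{conv}(K\cup K')=K'$. Lift $P$ along $f$ to $Q\in\Phi(H)$, and choose $j$ with $Q(s=j)\le1/N$. Pushing $Q$ forward along $f_j$ gives an element of $\Phi(K')$ within $1/N$ of $P$ in total variation. Since $\Phi(K')$ is closed, it contains $P$.

(b) Let $R$ be the support of $r$, and let $N$ be large. Split each $z\in R$ into $\lfloor Nr(z)\rfloor$ atoms of mass $1/N$ and one atom carrying the remainder. This gives a law $r'$ and a map $h$ with $hr'=r$. The set $R_0$ of atoms of the first kind has mass $1-\epsilon$, where $\epsilon\le|R|/N$.

Lift $P$ to $Q\in\Phi(K\times r')$, and average $Q$ over all permutations of $R_0$. These permutations preserve $K\times r'$. By (P2) and convexity, the average $\overline Q$ lies in $\Phi(K\times r')$, and its $(x,y)$-marginal is still $P$. On $\{w\in R_0\}$ we have $\overline Q=P_0\times\lambda_{R_0}$, where $P_0\le P$ has mass $1-\epsilon$. Thus both $\overline Q$ and $P\times r'$ dominate $(1-\epsilon)P_0\times\lambda_{R_0}$, so their total variation distance is at most $2\epsilon$. Apply $h$ and let $N\to\infty$.

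(c) Apply (b) to a random function $w:E\to E'$ for which $w(e)$ has law $T(e,\cdot)$ for each $e\in E$. Then push forward along $(x,w)\mapsto w(x)$. $\Box$

\begin{lemma}\label{lem:finite}
Let $\Pi$ and $\Pi'$ be $n$-ary rules. If $\Pi\subset\Pi'$ for finite distributions, then $\Pi\subset\Pi'$.
\end{lemma}

{\bf Proof.} Let $\mathsf C_0\subset[0,1]$ be the Cantor set and $\mathsf C=\bigcup_{j\ge1}(2j+\mathsf C_0)$. Enumerate the closed unit lattice cubes of $\R^d$, and map the $j$th piece of $\mathsf C$ continuously onto the $j$th cube. This gives a continuous surjection $h:\mathsf C\to\R^d$ under which preimages of compact sets are compact. It has the Borel right inverse $x\mapsto\min h^{-1}(x)$. Hence, for a distribution $K$ on $\R^d$, the laws $p$ on $\mathsf C$ with $hp\in K$ form a distribution whose image is $K$. By (P2), we may therefore assume that all $K_k$ are carried by $\mathsf C$.

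Define $g_m:\mathsf C\to\mathsf C$ as follows. A point of one of the first $m$ pieces goes to the left endpoint of the $m$th stage Cantor interval containing it, and all other points go to $2$. Then $g_m$ is continuous, has finite range, and tends to the identity uniformly on compact sets. Let $G_m=g_m\times\cdots\times g_m$ and $P\in\Pi(K_1,\ldots,K_n)$. By (P2) and the hypothesis, $G_mP=G_mP_m$ for some $P_m\in\Pi'(K_1,\ldots,K_n)$. Along a subsequence, $P_m$ converges weakly to some $P'\in\Pi'(K_1,\ldots,K_n)$. By tightness, $G_mP_m\to P'$ along this subsequence, while $G_mP\to P$. Hence $P=P'$. $\Box$

\begin{lemma}\label{lem:lower}
For every rule, $p_1\times\cdots\times p_n\in\Pi(K_1,\ldots,K_n)$ whenever $p_k\in K_k$.
\end{lemma}

{\bf Proof.} Suppose first that the $K_k$ are finite. By (P1), $\Pi(\{\delta_0\},\ldots,\{\delta_0\})$ consists of one point mass. Apply Lemma \ref{lem:ops}(c) in the $k$th argument with the kernel $T(0,\cdot)=p_k$, for each $k$, and then apply Lemma \ref{lem:ops}(a). This proves the claim for finite distributions. By convexity and closedness, $\Pi$ contains the $n$-fold strong product for finite distributions, and Lemma \ref{lem:finite} gives the general case. $\Box$

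\medskip
For finite sets $I$ and $U$, define the {\em two-stage distribution}
$$D(I,U)=\{\pi\times\lambda_U:\pi\in\Delta(I)\}.$$
It describes an arbitrary choice of $i\in I$ followed by an independent uniform draw $u\in U$. We write $K\bowtie L$ for the convex hull of $(K\rhd L)\cup(K\lhd L)$. This is the binary rule given by the upper bound in Theorem \ref{th:rules}(a).

\begin{lemma}\label{lem:two}
Let $\otimes$ be a binary rule, and let $*$ be one of $\boxtimes,\rhd,\lhd,\bowtie$. If $D\otimes D'\subset D*D'$ for all two-stage distributions $D,D'$, then $\otimes\subset*$.
\end{lemma}

{\bf Proof.} Let $p_i$, $i\in I$, be finitely many laws with rational weights on a finite set. If $|U|$ is a common denominator of the weights, there is a map $f$ on $I\times U$ with $f(i,\cdot)\lambda_U=p_i$. Then $fD(I,U)=\mathrm{conv}\{p_i:i\in I\}$. By (P2), the inclusion therefore holds for polytopes with rational vertices.

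Any finite distributions $K,L$ are intersections of decreasing sequences $K_m,L_m$ of such polytopes. Then $K_m[\cdot]\to K[\cdot]$ and $L_m[\cdot]\to L[\cdot]$ uniformly on bounded sets of functions. By Lemma \ref{lem:ops}(a) and \eqref{eq:strong}--\eqref{eq:rev},
$$(K\otimes L)[\varphi]\le(K_m*L_m)[\varphi]\to(K*L)[\varphi].$$
Now apply Lemma \ref{lem:finite}. $\Box$

\section{Proofs}

{\bf Proof of Theorem \ref{th:four}.} Let $\otimes$ be a product. We say that it {\em transmits forward} if, for some finitely supported law $p$ and some finite distribution $L$, the set $\{p\}\otimes L$ contains a law which is not the product of its marginals. We say that it {\em transmits backward} if the same is true of some $L\otimes\{p\}$. Exchanging the two factors turns $\otimes$ into another product and exchanges these two properties. So every statement about one direction has a mirror image.

Clearly $\boxtimes$ transmits in neither direction, $\rhd$ only forward, $\lhd$ only backward, and $\diamond$ in both. In particular they are distinct. We show that the directions of transmission determine the product. The main point is that associativity amplifies any transmission, however weak, into a perfect one.

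\medskip
{\em Step 1. If $\otimes$ does not transmit forward, then $\otimes\subset\lhd$. If it transmits in neither direction, then $\otimes=\boxtimes$.}

Let $D=D(I,U)$, $D'=D(J,V)$ and $P\in D\otimes D'$. For permutations $\sigma_i$ of $U$, $i\in I$, the map $(i,u)\mapsto\sigma_i^{-1}(u)$ sends $D$ to $\{\lambda_U\}$. The corresponding image of $P$ lies in $\{\lambda_U\}\otimes D'$, so it is a product law. Thus, for all $u\in U$ and $y\in J\times V$,
$$\sum_{i\in I}P(i,\sigma_i(u),y)=\frac{P(I\times U\times\{y\})}{|U|}.$$
The right side does not involve the permutations. Changing just one $\sigma_i$ shows that $P(i,u,y)$ does not depend on $u$. Hence the conditional law of $(i,u)$ given $y$ lies in $D$. The law of $y$ lies in $D'$ by (P1), so $P\in D\lhd D'$.

If there is no backward transmission either, then $P(i,u,j,v)$ depends only on $(i,j)$. So $P$ is a mixture of the laws $(\delta_i\times\lambda_U)\times(\delta_j\times\lambda_V)$, and $P\in D\boxtimes D'$. Both claims now follow from Lemmas \ref{lem:two} and \ref{lem:lower}.

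\medskip
{\em Step 2. If $\otimes$ transmits forward, then $\rhd\subset\otimes$.}

By Lemma \ref{lem:ops}(a), there are a finite set $Y$ and a law $p(x)W(x,y)$ in $\{p\}\otimes\Delta(Y)$ such that $W(x_0,\cdot)\ne W(x_1,\cdot)$ for two points $x_0,x_1$ in the support of $p$.

Let $r$ be any law with finite support $Z$. Choose an injective function $a:Z\to\R$ with $E_r[a]=0$ and $|a|\le\min\{p(x_0),p(x_1)\}$. Then
$$\gamma(z,x)=r(z)\big(p(x)+a(z)\,(I\{x=x_0\}-I\{x=x_1\})\big)$$
is a coupling of $r$ and $p$. Apply Lemma \ref{lem:ops}(c) with the conditional law of $z$ given $x$ under $\gamma$. We find that the law $r(z)W'(z,y)$ lies in $\{r\}\otimes\Delta(Y)$, where
$$W'(z,\cdot)=pW+a(z)\big(W(x_0,\cdot)-W(x_1,\cdot)\big).$$
The laws $W'(z,\cdot)$, $z\in Z$, are pairwise distinct. We claim that for every $n$,
\begin{equation}\label{eq:repeat}
P_n\in\{r\}\otimes\Delta(Y^n),\quad\text{where }P_n(z,y_1,\ldots,y_n)=r(z)\prod_{k=1}^nW'(z,y_k).
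\end{equation}
The case $n=1$ has just been proved. Assume \eqref{eq:repeat} for $n$. Apply Lemma \ref{lem:ops}(c) to $P_1$, with the kernel $z\mapsto P_n(\cdot\,|z)$ from $Z$ to $Z\times Y^n$. This gives $P_{n+1}\in\{P_n\}\otimes\Delta(Y)$. By Lemma \ref{lem:ops}(a) and (P3),
\begin{align*}
\{P_n\}\otimes\Delta(Y)&\subset\big(\{r\}\otimes\Delta(Y^n)\big)\otimes\Delta(Y)\\
&=\{r\}\otimes\big(\Delta(Y^n)\otimes\Delta(Y)\big)\subset\{r\}\otimes\Delta(Y^{n+1}),
\end{align*}
which proves the claim.

Let $e_n(y_1,\ldots,y_n)$ be a point $z$ for which $W'(z,\cdot)$ is nearest to the empirical law of $y_1,\ldots,y_n$. By the classical law of large numbers, $P_n(e_n=z)\to1$. Push \eqref{eq:repeat} forward along $e_n$ and let $n\to\infty$. We obtain that the diagonal law $r(z)I\{z'=z\}$ lies in $\{r\}\otimes\Delta(Z)$.

Now let $K,L$ be finite, $r\in K$ and $q_z\in L$. Apply the kernel $z'\mapsto q_{z'}$ to the second component of the diagonal law. By Lemma \ref{lem:ops}(c) and (a), the law $r(z)q_z(y)$ lies in
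$$\{r\}\otimes\mathrm{conv}\{q_z:z\in Z\}\subset K\otimes L.$$
By \eqref{eq:finitepeng} and Lemma \ref{lem:finite}, $\rhd\subset\otimes$.

\medskip
{\em Step 3. If $\rhd\subset\otimes$ and $\lhd\subset\otimes$, then $\otimes=\diamond$.}

Let $G=\mathbb Z/k\mathbb Z$. We first show that
\begin{equation}\label{eq:diag}
\text{the uniform law on the diagonal of }G\times G\text{ lies in }\{\lambda_G\}\otimes\{\lambda_G\}.
\end{equation}
Let $I$ be a set with $m$ elements, where $m$ is a multiple of $k$, and let $D=D(I,G)$. Let $v$ and $u$ be independent and uniform on $I$ and $G$. The law of $((v,u),v)$ lies in $D\lhd\{\lambda_I\}\subset D\otimes\{\lambda_I\}$. Therefore the law $P$ of $((v,u),v,u)$ lies in
$$\big(D\otimes\{\lambda_I\}\big)\rhd\Delta(G)\subset\big(D\otimes\{\lambda_I\}\big)\otimes\Delta(G)
=D\otimes\big(\{\lambda_I\}\otimes\Delta(G)\big)\subset D\otimes M,$$
where $M$ is the set of all laws on $I\times G$ with first marginal $\lambda_I$.

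Every kernel from $I$ to $G$ is a mixture of functions $h\in G^I$. So $M$ is the image of $D'=D(G^I,I)$ under $(h,v)\mapsto(v,h(v))$. Lift $P$ to $Q\in D\otimes D'$, and denote the coordinates by $((i,u),(h,v))$. Under $Q$,
\begin{equation}\label{eq:loop}
i=v\quad\text{and}\quad u=h(v)\quad\text{a.s.}
\end{equation}
Moreover, by (P1), $v$ is uniform and independent of $h$ under $Q$.

Call a function in $G^I$ {\em balanced} if it takes every value $m/k$ times. For each $w\in G^I$, choose a balanced function $\overline w$ which differs from $w$ at as few points as possible. The proportion of these points is
$$\delta(w)=\frac12\sum_{a\in G}\Big|\lambda_I(w=a)-\frac1k\Big|.$$
If $w$ is uniform on $G^I$, then $\lambda_I(w=a)$ has mean $1/k$ and variance at most $1/(km)$. So the mean of $\delta(w)$ is at most $\sqrt{k/m}$. For $s\in G^I$, define
$$f_s(i,u)=u+s(i),\qquad g_s(h,v)=\overline{(h+s)}(v).$$
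Then $f_sD=\{\lambda_G\}$, and $g_sD'=\{\lambda_G\}$ because $\overline{h+s}$ is balanced for every $h$. Hence $(f_s\times g_s)Q\in\{\lambda_G\}\otimes\{\lambda_G\}$. By \eqref{eq:loop}, $f_s=(h+s)(v)$ a.s., so
$$Q(f_s\ne g_s)=E_Q[\delta(h+s)].$$
The average of the right side over $s\in G^I$ is at most $\sqrt{k/m}$. Choose $s$ for which it is at most this bound, and let $m\to\infty$. This proves \eqref{eq:diag}.

Now let $\gamma$ be any law on a finite set $E\times E'$, with marginals $p$ and $q$. Partition $[0,1]$ into intervals with lengths $\gamma(x,y)$, and also into $k$ equal intervals indexed by $G$. Conditioning the first partition on the second gives a kernel $T$ from $G$ to $E\times E'$. It satisfies $\lambda_GT=\gamma$, and $T(a,\cdot)$ is a point mass for all but at most $|E||E'|$ points $a$. Apply the two marginal kernels of $T$ to the two components in \eqref{eq:diag}. By Lemma \ref{lem:ops}(c), the result lies in $\{p\}\otimes\{q\}$. It is within $|E||E'|/k$ of $\gamma$ in total variation. Letting $k\to\infty$ gives $\gamma\in\{p\}\otimes\{q\}$. By Lemmas \ref{lem:ops}(a) and \ref{lem:finite}, $\diamond\subset\otimes$. The reverse inclusion follows from (P1).

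\medskip
{\em Step 4. Conclusion.} If $\otimes$ transmits in neither direction, then $\otimes=\boxtimes$ by Step 1. If it transmits only forward, then $\rhd\subset\otimes$ by Step 2 and $\otimes\subset\rhd$ by the mirror image of Step 1. Symmetrically, if it transmits only backward, then $\otimes=\lhd$. If it transmits in both directions, then $\otimes=\diamond$ by Step 2, its mirror image and Step 3. Together with Lemma \ref{lem:exist}, this proves the theorem. $\Box$

\bigskip
{\bf Proof of Theorem \ref{th:rules}.} The lower bounds in (a) and (b) follow from Lemma \ref{lem:lower}.

(a) After the reduction to two-stage distributions, the argument is the one behind the result of Oreshkov, Costa and Brukner \cite{OCB} that a classical two-party process is a mixture of causally ordered ones. Let $D=D(I,U)$, $D'=D(J,V)$ and $P\in\Pi(D,D')$. Since $\Pi$ is classical, we find as in Step 1 above that
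$$\sum_{i,j}P(i,\sigma_i(u),j,\tau_j(v))=\frac1{|U||V|}$$
for all permutations $\sigma_i$ of $U$ and $\tau_j$ of $V$. Changing one $\sigma_i$ and one $\tau_j$ and taking the double difference gives
$$P(i,u,j,v)-P(i,u',j,v)-P(i,u,j,v')+P(i,u',j,v')=0 .$$
Thus $P(i,u,j,v)=\alpha_{ij}(u)+\beta_{ij}(v)$. We may arrange that $\min_u\alpha_{ij}(u)=0$, and then both terms are non-negative. The first marginal of $P$ lies in $D$, so $\sum_j\alpha_{ij}(u)$ does not depend on $u$. By \eqref{eq:finitepeng}, the measure $(i,u,j,v)\mapsto\alpha_{ij}(u)$ is a non-negative multiple of an element of $D\rhd D'$. Symmetrically, the second term is a non-negative multiple of an element of $D\lhd D'$. So $P\in D\bowtie D'$, and Lemma \ref{lem:two} applies.

(b) We may assume $0\le f_k\le1$. Put $c_k=K_k[f_k]$, and let $r$ be uniform on $\{1/N,2/N,\ldots,1\}$. Let $H_k$ be the set of laws of triples $(x,w,\varepsilon)$, with $\varepsilon\in\{0,1\}$, such that the law of $(x,w)$ lies in $K_k\times r$, $\varepsilon$ has mean $c_k$, and the event $\{\varepsilon=0,\ w<f_k(x)\}$ is null. This event is relatively open, so $H_k$ is closed. It is also convex and tight. Under $p\times r$ with $p\in K_k$, the event $\{w<f_k(x)\}$ has probability at most $E_p[f_k]\le c_k$. Hence $H_k$ projects onto $K_k\times r$.

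Let $P\in\Pi(K_1,\ldots,K_n)$. By Lemma \ref{lem:ops}(b), $P\times r^n$ lies in $\Pi(K_1\times r,\ldots,K_n\times r)$. Lift it to $Q\in\Pi(H_1,\ldots,H_n)$. The image of $H_k$ under $\varepsilon$ is a single Bernoulli law and $\Pi$ is classical, so $\varepsilon_1,\ldots,\varepsilon_n$ are independent under $Q$. Therefore
$$E_P\Big[\prod_k\big(f_k(x_k)-1/N\big)^+\Big]\le Q\big(w_k<f_k(x_k)\text{ for all }k\big)\le Q(\varepsilon_k=1\text{ for all }k)=\prod_kc_k .$$
Let $N\to\infty$. $\Box$

\bigskip
{\bf Proof of Theorem \ref{th:slln}.} Assume \eqref{eq:moment}. Zhang \cite{ZhangExt} derived the strong law from \eqref{eq:factor}; in our setting there is also the following short argument.

Let $\rho$ be the law on $[0,\infty)$ with $\rho((t,\infty))=\sup_{p\in K}p(|x|>t)$ for $t\ge0$. This function of $t$ is right-continuous, and it tends to $0$ by tightness. Put
$$\eta(c)=E_\rho[(z-c)^+]=\int_c^\infty\Capc(|X_1|>t)\,dt .$$
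Let $H$ be the set of laws of $(x,z)$ such that the law of $x$ lies in $K$, the law of $z$ is $\rho$, and $|x|\le z$ a.s. It is a distribution, and it projects onto $K$ by the quantile coupling.

Fix $P\in\mathscr P$. Lifting to $\Pi_n(H,\ldots,H)$ shows that, for each $n$, the vector $(|X_1|,\ldots,|X_n|)$ is stochastically dominated by $n$ independent variables with law $\rho$. Apply this to the increasing events $\{\max_{m\le l\le n}l^{-1}\sum_{k\le l}(|X_k|-c)^+>t\}$ with $t>\eta(c)$. Let $n\to\infty$ and then $m\to\infty$. Kolmogorov's strong law gives
\begin{equation}\label{eq:tail}
\limsup_{n\to\infty}\frac1n\sum_{k=1}^n(|X_k|-c)^+\le\eta(c)\quad P\text{-a.s.}
\end{equation}
Let $x^{(c)}=\max\{-c,\min\{x,c\}\}$, so that $K[x^{(c)}]\le\overline\mu+\eta(c)$. By \eqref{eq:factor} and Hoeffding's lemma, for $\theta>0$,
$$E_P\Big[\exp\Big(\theta\sum_{k=1}^nX_k^{(c)}\Big)\Big]\le\big(K[e^{\theta x^{(c)}}]\big)^n\le\exp\big(n\theta K[x^{(c)}]+n\theta^2c^2/2\big).$$
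Markov's inequality and the Borel--Cantelli lemma give $\limsup_nn^{-1}\sum_{k\le n}X_k^{(c)}\le K[x^{(c)}]$ a.s. With \eqref{eq:tail}, we get $\limsup_nS_n/n\le\overline\mu+2\eta(c)$ a.s. Let $c\to\infty$. The lower bound is symmetric, and \eqref{eq:SLLN} is proved.

Since $\eta(c)\to0$, the mean is a continuous function on $K$, so it attains the values $\underline\mu$ and $\overline\mu$. Mixing two laws that attain them, we obtain laws $p_a\in K$ with mean $a$ which depend affinely on $a\in[\underline\mu,\overline\mu]$. For $a\le b$, let $P_{a,b}$ be the product measure under which $X_k$ has law $p_a$ if $j!<k\le(j+1)!$ for an even $j$, and law $p_b$ otherwise. By Lemma \ref{lem:lower}, $P_{a,b}\in\mathscr P$. Kolmogorov's strong law, applied to the two i.i.d. subsequences, gives $(S_n-E_{P_{a,b}}[S_n])/n\to0$ a.s. The sequence $E_{P_{a,b}}[S_n]/n$ has lower limit $a$, upper limit $b$, and increments tending to $0$. Hence
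\begin{equation}\label{eq:Pab}
P_{a,b}\big(C\{S_n/n\}=[a,b]\big)=1,
\end{equation}
which proves \eqref{eq:ab}.

If \eqref{eq:moment} fails, there are $M_k\nearrow\infty$ with $\sum_k\Capc(|X_1|>kM_k)=\infty$. Choose $q_k\in K$ with $\sum_kq_k(|x|>kM_k)=\infty$. The product of the $q_k$ lies in $\mathscr P$. Under it, $\limsup_k|X_k|/k=\infty$ a.s. by the Borel--Cantelli lemma, and so $\limsup_n|S_n|/n=\infty$ a.s. $\Box$

\bigskip
{\bf Proof of Theorem \ref{th:random}.} The three cases are exhaustive by Theorem \ref{th:four}. In cases (a) and (b), \eqref{eq:SLLN} follows from Theorem \ref{th:slln}.

(a) Draw $X_1,\ldots,X_d$ independently from a law in $K$. Given $\xi$, draw $(X_{d+1},X_{d+2},\ldots)$ from $P_{a,b}$ with $a=\underline\varphi(\xi)$ and $b=\overline\varphi(\xi)$. The conditional law of each $X_n$ given the past lies in $K$. So the resulting measure belongs to $\mathscr P$, by \eqref{eq:peng} and induction. By \eqref{eq:Pab}, it gives probability $1$ to $A$.

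(b) Let $J=K^{\otimes d}$. For $q\in J$, Lemma \ref{lem:lower} and (P3) show that $q\times P_{a,b}\in\mathscr P$. By \eqref{eq:Pab}, this measure gives $A$ the probability $q(\underline\varphi=a,\overline\varphi=b)$. This proves ``$\ge$'' in \eqref{eq:atoms}.

Conversely, let $P\in\mathscr P$ and $n>d$. For both products, $K^{\otimes n}\subset J\lhd K^{\otimes(n-d)}$. So \eqref{eq:rev} gives
$$E_P\big[(f(\xi)-J[f])\,g(X_{d+1},\ldots,X_n)\big]\le0$$
for all bounded continuous $f$ and $g$ with $g\ge0$. Thus $E_P[f(\xi)\,|X_{d+1},\ldots,X_n]\le J[f]$ a.s. By martingale convergence, the same bound holds given $\mathcal G=\sigma(X_{d+1},X_{d+2},\ldots)$. The space of laws on $\R^d$ is separable and metrizable, so $J$ is the intersection of countably many of the sets $\{q:E_q[f]\le J[f]\}$. Hence the conditional law of $\xi$ given $\mathcal G$ lies in $J$ a.s. The lower and upper limits of $S_n/n$ are $\mathcal G$-measurable, and on $A$ they equal $\underline\varphi(\xi)$ and $\overline\varphi(\xi)$. Therefore
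$$P(A\,|\,\mathcal G)\le\sup_{a\le b}\sup_{q\in J}q(\underline\varphi=a,\overline\varphi=b)\quad\text{a.s.},$$
which proves ``$\le$''.

(c) Let $K=\{p\}$. The measure under which $X_1=X_2=\cdots$ has law $p$ belongs to $\mathscr P$. Under it $S_n/n=X_1$, while $\underline\mu=\overline\mu$. $\Box$

\bigskip
{\bf Proof of Corollary \ref{cor:clt}.} For $\rhd$ this is Peng's central limit theorem \cite[Chapter 2]{Peng}. Reversing the order of $X_1,\ldots,X_n$ turns $K^{\lhd n}$ into $K^{\rhd n}$ and does not change $S_n$. For $\boxtimes$, the supremum is taken over product laws. By Lyapunov's theorem, $E[\varphi(S_n/\sqrt n)]-E[\varphi(\sigma_nZ)]\to0$ uniformly over these laws, where the average variance $\sigma_n^2$ ranges over $[\underline\sigma^2,\overline\sigma^2]$. For $\diamond$, take $X_1=X_2=\cdots$ with a non-degenerate law.

It remains to see that the two limits differ. The second one vanishes on odd functions. Let $B$ be a standard Brownian motion, and let $\sigma=\overline\sigma$ if $B_{1/2}>0$ and $\sigma=\underline\sigma$ otherwise. By \cite{DHP}, $\mathcal N_G$ contains the law of $\overline\sigma B_{1/2}+\sigma(B_1-B_{1/2})$. This law has a positive third moment, so it is not symmetric. $\Box$

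\bigskip
{\bf Proof of Theorem \ref{th:cap}.} Let $\otimes$ be such an assignment.

\medskip
{\em Step 1. $\mu\otimes\nu$ is affine in each argument.} Let $\rho$ be a 2-monotone capacity, and let $F$ be a set with $\rho(F)+\rho(F^c)=1$. Then, for all $A$,
\begin{equation}\label{eq:split}
\rho(A)=\rho(A\cap F)+\rho(A\cap F^c).
\end{equation}
Indeed, ``$\ge$'' is superadditivity. For ``$\le$'', add the inequality $\rho(A\cap F)\ge\rho(A)+\rho(F)-\rho(A\cup F)$ to its analogue for $F^c$, and use $\rho(A\cup F)+\rho(A\cup F^c)\le1+\rho(A)$.

Let $\mu_0,\mu_1$ be $k$-monotone on $E$. On $\{0,1\}\times E$, define $\widetilde\mu(A)=\frac12\mu_0(A_0)+\frac12\mu_1(A_1)$, where $A_0,A_1$ are the sections of $A$. This capacity is $k$-monotone. Let $\rho=\widetilde\mu\otimes\nu$. By (P1), \eqref{eq:split} applies with $F=\{0\}\times E\times E'$. Forgetting the first coordinate, we get
\begin{equation}\label{eq:mid}
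\Big(\frac{\mu_0+\mu_1}2\otimes\nu\Big)(B)=\rho(\{0\}\times B)+\rho(\{1\}\times B),\quad B\subset E\times E'.
\end{equation}
Apply (P2) to the map which collapses $\{1\}\times E$ to one point. It shows that the first term on the right does not depend on $\mu_1$. When $\mu_1=\mu_0$, the two terms are equal, by (P2) for the map exchanging $0$ and $1$. So the first term always equals $\frac12(\mu_0\otimes\nu)(B)$. Likewise the second equals $\frac12(\mu_1\otimes\nu)(B)$. Thus $\mu\mapsto\mu\otimes\nu$ preserves midpoints. Being bounded, it is affine. The second argument is treated in the same way.

\medskip
{\em Step 2. $u_A\otimes u_B=u_{A\times B}$.} By (P2) for inclusion maps, we may assume $A=E$ and $B=E'$. Let $I$ have $N$ elements, with $N$ large, and let $\rho=u_I\otimes u_I$. A 2-monotone capacity is dominated by some probability measure (Shapley \cite{Shapley}). By (P2), $\rho$ is invariant under permutations of either factor. Averaging gives $\rho\le\lambda_{I\times I}$.

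Fix $(a,b)\in E\times E'$. Choose a surjection $I\to E$ which sends all but $|E|-1$ points to $a$, and a surjection $I\to E'$ which sends all but $|E'|-1$ points to $b$. They map $u_I$ to $u_E$ and $u_{E'}$. Hence
$$(u_E\otimes u_{E'})\big(\{(a,b)\}^c\big)\le\frac{|E|+|E'|}N\to0 .$$
So $u_E\otimes u_{E'}$ vanishes on every proper subset of $E\times E'$, as claimed.

\medskip
{\em Step 3. Conclusion.} The M\"obius expansion expresses every capacity as an affine combination of the completely monotone capacities $u_A$. So Steps 1 and 2 force \eqref{eq:mobius}, for every $k$. If $k=\infty$, then $m_\mu$ and $m_\nu$ are the laws of random sets $\Gamma$ and $\Gamma'$. Taking these independent, \eqref{eq:mobius} reads $(\mu\otimes\nu)(F)=\Pr(\Gamma\times\Gamma'\subset F)$. This is completely monotone and satisfies (P1)--(P3).

Now let $k<\infty$. Put $r=k+2$, $t=r+k$ and $|E|=2t+1$. Define
$$f(j)=\binom{(j-r)^+}{k},\qquad\mu(A)=c\,f(|A|),\qquad c=1/f(2t+1).$$
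For $1\le l\le k$, the $l$th forward difference of $f$ at $j$ equals $\binom{j-r}{k-l}$ if $j\ge r$, and $0$ otherwise. So $\mu$ is a $k$-monotone capacity. We have $f(j)=0$ for $j<t$, $f(t)=1$ and $f(t+1)=k+1$. By M\"obius inversion,
$$m_\mu(A)=\begin{cases}0,&|A|<t,\\ c,&|A|=t,\\ c\big((k+1)-(t+1)\big)=-cr,&|A|=t+1.\end{cases}$$
Let $F=\{(x,y)\in E\times E:x\ne y\}$. Then $A\times B\subset F$ exactly when $A\cap B=\emptyset$. Also $\mu(E\setminus A)=0$ when $|A|>t+1$. So \eqref{eq:mobius} gives
$$(\mu\otimes\mu)(F)=\sum_Am_\mu(A)\,\mu(E\setminus A)=c^2\binom{2t+1}{t}(k+1-r)<0 .$$
This is impossible for a capacity, and the theorem is proved. $\Box$

\end{document}
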